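\documentclass[12pt,reqno]{amsart}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
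\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Scaling scenery of arbitrary $(\times m,\times n)$ invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CP-chain, scenery flow, prediction measure, Kronecker factor, multiple ergodic averages}
\subjclass[2020]{28A80, 28D05, 37A30, 37C45}

\begin{abstract}
We prove that every invariant measure of the toral endomorphism $(x,y)\mapsto(mx,ny)$ generates an ergodic CP-chain at almost every point, and for ergodic measures we give a formula for the chain. Earlier results covered Bernoulli and Gibbs measures. In contrast with the conformal case, the chain of an ergodic measure can depend on the point. We determine this dependence exactly in terms of eigenvalues; in particular, it is absent for weakly mixing measures. We also obtain the corresponding results for the scenery flow. For diagonal endomorphisms in any dimension we prove the generation theorem with convergence in measure, and show that almost everywhere convergence is equivalent to a pointwise multiple ergodic theorem.
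\end{abstract}

\maketitle

\section{Introduction and main results}

One way to study a measure is to zoom in on a typical point and record what one sees. Furstenberg's CP-chains \cite{F08} describe the statistics of these pictures, and Hochman and Shmerkin \cite{HS} showed how to draw geometric conclusions about a measure that generates an ergodic CP-chain. It is therefore a basic problem to decide which measures of dynamical origin have this property.

For the conformal map $T_m(x)=mx \bmod 1$, every ergodic measure has it; see \cite{HS,H12,FP}. For a non-conformal map, a single magnification shows different coordinates at very different times of the orbit, and earlier work controls the correlation between these times by assuming a product structure or strong mixing. In this paper we remove all such assumptions for diagonal endomorphisms of the two-torus.

Measures are Borel probability measures, $\cP(X)$ is the space of measures on $X$ with the weak topology, and $\T$ is identified with $[0,1)$. We write $e(a)=e^{2\pi ia}$, and $\pi_1,\pi_2$ for the coordinate projections of the plane.

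\subsection{Scenery of $(\times m,\times n)$ invariant measures}
Fix integers $2\le m<n$ and put
\[
T_{m,n}=T_m\times T_n,\qquad \alpha=\frac{\log m}{\log n},\qquad S_t=\begin{pmatrix}n^{-t/2}&0\\0&n^{t/2}\end{pmatrix}.
\]
We magnify along approximate squares. A CP-chain is then a stationary distribution on pairs $(t,\nu)$, where $\nu$ is a measure on the box $S_t[0,1)^2$; the definitions are in Section \ref{sec:cp}. Our starting point is the following theorem of Ferguson, Fraser and Sahlsten.

\begin{thm}[Theorem 1.3 of \cite{FFS}]\label{thm:ffs}
A Bernoulli measure $\mu$ for $T_{m,n}$ generates an ergodic CP-chain. Its measure component is the law of $S_t(\pi_1\mu\times\mu_x)$, where $\mu_x$ is the fibre measure over $x\sim\pi_1\mu$, and $t$ is independent of $x$ with the limiting distribution of the sequence $\{\alpha k\}$.
\end{thm}

They raised the problem of going beyond Bernoulli measures. Almarza \cite{Al} proved that Gibbs measures for H\"older potentials generate an ergodic CP-chain when $\alpha$ is irrational, without a closed formula for the chain. CP-chains for products of a $T_m$ invariant and a $T_n$ invariant measure were built in \cite[Section 10]{HS}. The sceneries of other self-affine measures were studied by Kempton \cite{Ke} and by B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW}.

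Let $\mu$ be any $T_{m,n}$ invariant measure. The base $m$ digits of $x$ and the base $n$ digits of $y$, for $z=(x,y)\sim\mu$, extend to a stationary process $\omega=(x_k,y_k)_{k\in\Z}$, whose law we also call $\mu$. Define two \emph{prediction measures} on $[0,1)$ by
\begin{align*}
\nu_1(\omega)&=\text{the law of $x$ given }(x_k)_{k\le0},\\
\nu_2(\omega)&=\text{the law of $y$ given }(x_k)_{k\in\Z}\text{ and }(y_k)_{k\le0}.
\end{align*}
If $\mu$ is ergodic, let $\kappa$ be the map onto its Kronecker factor, a rotation by some element $\rho$ of a compact abelian group $K$. The value $\kappa(\omega)$ depends only on $z$. Let $\eta$ be the limiting distribution of the sequence $(\{\alpha k\},k\rho,\lfloor\alpha k\rfloor\rho)$ in $[0,1]\times K\times K$. Our main result is the following.

\begin{thm}\label{thm:main}
Every $T_{m,n}$ invariant measure $\mu$ generates an ergodic CP-chain $Q_z$ at $\mu$ almost every point $z$.

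If $\mu$ is ergodic, then $Q_z$ is the law of the pair
\[
\big(t,\;S_t(\nu_1(\omega')\times\nu_2(\omega''))\big).
\]
Here $(t,u,v)\sim\eta$, and given $(t,u,v)$ the sequences $\omega'$ and $\omega''$ are independent, with laws $\mu(\,\cdot\mid\kappa=\kappa(z)+u)$ and $\mu(\,\cdot\mid\kappa=\kappa(z)+v)$.
\end{thm}

As in \cite{Al}, the proof reduces the problem to a double ergodic average. Almarza's reduction uses the Gibbs property; ours uses only entropy and martingales. The pointwise convergence of the average is due to Bourgain \cite{Bo} for rational $\alpha$ and to Krause \cite{Kr} for irrational $\alpha$. This input cannot be avoided, by Theorem \ref{thm:high}(3) below.

\subsection{Dependence on the point}
In Theorem \ref{thm:ffs} the chain is the same at almost all points. We can say exactly when this happens. Let $\mu$ be ergodic, let $\sigma$ be the shift, and let $\Lambda_1$ and $\Lambda_2$ be the groups of real numbers $a$ such that $e(a)$ is an eigenvalue of the stationary process
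\[
(\nu_1(\sigma^k\omega),x_k)_{k\in\Z}\qquad\text{and}\qquad(\nu_2(\sigma^k\omega),y_k)_{k\in\Z},
\]
respectively. The eigenvalues of the first process are just those of $(T_m,\pi_1\mu)$. The eigenvalues of the second include those of $(T_n,\pi_2\mu)$ and are among those of $(T_{m,n},\mu)$. We write $Q_{z,q}$ for the limit obtained by recording only every $q$th magnification, so that $Q_{z,1}=Q_z$.

\begin{thm}\label{thm:spec}
Let $\mu$ be ergodic and $q\in\N$. Up to null sets, the map $z\mapsto Q_{z,q}$ generates the same $\sigma$-algebra as the eigenfunctions of $\mu$ with eigenvalues $e(c)$, where $c$ runs over the group
\[
C_q=\{a-b:\ a\in\Lambda_1,\ b\in\Lambda_2,\ q(a-\alpha b)\in\Z\}.
\]
In particular, $\mu$ generates one and the same CP-chain at almost every point if and only if
\begin{equation}\label{eq:crit}
\frac{\Lambda_1}{\log m}\cap\frac{\Lambda_2}{\log n}\subset\frac{\Z}{\log(n/m)}.
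\end{equation}
\end{thm}

So if $C_1/\Z$ is finite, there are exactly $|C_1/\Z|$ equally likely chains, and otherwise the law of $Q_z$ has no atoms.

\begin{cor}\label{cor:wm}
Suppose that $\mu$ is weakly mixing, or that $\mu$ is ergodic, $\alpha$ is irrational and all eigenvalues of $\mu$ are roots of unity. Then $Q_z$ does not depend on $z$, and in Theorem \ref{thm:main} one can take $t,\omega',\omega''$ independent, with $\omega',\omega''\sim\mu$. In the weakly mixing case none of the $Q_{z,q}$ depends on $z$.
\end{cor}

This contains Almarza's theorem. It also contains Theorem \ref{thm:ffs}, since $\nu_1=\pi_1\mu$ and $\nu_2=\mu_x$ for a Bernoulli measure. On the other hand, the dependence on $z$ in Theorem \ref{thm:main} cannot be removed.

\begin{thm}\label{thm:ex}
For all $2\le m<n$ there is an ergodic $T_{m,n}$ invariant measure such that the law of $Q_z$ has no atoms, and the measure component of $Q_z$ is not almost surely constant.
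\end{thm}

\subsection{The scenery flow}
These phenomena do not come from the choice of grid. Let $\mu_{z,s}$ be the normalised restriction to $[-1,1]^2$ of the image of $\mu$ under $w\mapsto e^s(w-z)$. Following Gavish \cite{Ga} and Hochman \cite{H10}, call $\mu$ \emph{uniformly scaling} if the distributions $\frac1N\int_0^N\delta_{\mu_{z,s}}\,ds$ converge at almost every $z$ to a limit independent of $z$.

\begin{thm}\label{thm:flow}
Let $\mu$ be an ergodic $T_{m,n}$ invariant measure. At almost every $z$ the distributions $\frac1N\int_0^N\delta_{\mu_{z,s}}\,ds$ converge to a distribution $P_z$ which is invariant and ergodic for the scenery flow. The measure $\mu$ is uniformly scaling if and only if $\lambda\log(n/m)\in\Z$ for every common eigenfrequency $\lambda$ of the scenery flows of $\nu_1$ and $\nu_2$. This holds under \eqref{eq:crit}, and for all $m<n$ it fails for some ergodic $\mu$.
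\end{thm}

The two one-dimensional flows are constructed in Section \ref{sec:flow}.

\subsection{Higher dimensions}
Let $T$ be a diagonal endomorphism of $\T^d$ whose distinct diagonal entries are $2\le m_1<\dots<m_r$, and put $\alpha_i=\log m_1/\log m_i$.

\begin{thm}\label{thm:high}
\leavevmode
\begin{itemize}
\item[(1)] For every $T$ invariant measure $\mu$ and every $q$, the $q$-sparse CP scenery distributions at $z$ converge in $\mu$ measure. For $q=1$ the limit $Q_z$ is almost surely an ergodic CP-chain.
\item[(2)] The convergence holds almost everywhere if $r\le2$, or if $\mu$ is ergodic and its Pinsker factor has discrete spectrum. If the Pinsker factor is trivial, the limits do not depend on $z$.
\item[(3)] The convergence holds almost everywhere for all $T$ invariant measures if and only if the averages
\begin{equation}\label{eq:mult}
\frac1N\sum_{k<N}\prod_{i=1}^rf_i\circ\sigma^{\lfloor\alpha_ik\rfloor}
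\end{equation}
converge almost everywhere for every invertible probability preserving map $\sigma$ and all bounded measurable $f_1,\dots,f_r$.
\end{itemize}
\end{thm}

For $r\ge3$ we do not prove the almost everywhere convergence of \eqref{eq:mult} in general; see Section \ref{sec:pros}.

\section{Magnification dynamics}\label{sec:cp}

Until further notice, $T$ acts on $\T^d=\T^{d_1}\times\dots\times\T^{d_r}$ by multiplying the $i$th factor by $m_i$. Thus $1=\alpha_1>\dots>\alpha_r>0$. For $k\ge0$ put
\[
\ell_i(k)=\lfloor\alpha_ik\rfloor,\qquad t_i(k)=\{\alpha_ik\},\qquad t(k)=(t_1(k),\dots,t_r(k)).
\]
Let $\cE_i$ be the closure of $\{t_i(k):k\ge0\}$, which is $[0,1]$ if $\alpha_i$ is irrational and a finite set otherwise, and let $\cE=\prod_i\cE_i$. Note that $\cE_1=\{0\}$. For $T_{m,n}$ we write $t$ and $\ell$ for $t_2$ and $\ell_2$.

\begin{defn}[Approximate cubes and blow-ups]
For $t\in\cE$, let $S_t$ be the map that multiplies $\R^{d_i}$ by $m_i^{t_i}$ for each $i$, rescaled by a positive constant to have determinant one. Put
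\[
B_t=S_t[0,1)^d,\qquad\epsilon_i(t)=\lfloor t_i+\alpha_i\rfloor\in\{0,1\},\qquad\phi(t)=(\{t_i+\alpha_i\})_{i\le r}.
\]
The partition operator $\Delta$ cuts each side of $B_t$ in the $i$th group into $m_i^{\epsilon_i(t)}$ equal half-open parts. The pieces are homothetic to $B_{\phi(t)}$, so the operation can be repeated. Starting from $[0,1)^d$, the piece $\Delta^k(z)$ that contains $z$ after $k$ steps has sides $m_i^{-\ell_i(k)}$ and is homothetic to $B_{t(k)}$.

If a box $A$ is homothetic to $B_t$ and $\nu(A)>0$, then $\nu^A$ is the normalised restriction of $\nu$ to $A$, moved to $B_t$ by the homothety.
\end{defn}

In the plane this is the partition operator of \cite{HS,FFS}.

\begin{defn}[CP-chains]
Consider pairs $(t,\nu)$ with $t\in\cE$ and $\nu(B_t)=1$. The \emph{Furstenberg kernel} moves $(t,\nu)$ to $(\phi(t),\nu^A)$ with probability $\nu(A)$, for each $A\in\Delta B_t$. A \emph{CP-chain} is a stationary distribution for this kernel. It is \emph{ergodic} if the resulting stationary process is ergodic, or equivalently if the integrable functions fixed by the kernel are constant. Its \emph{measure component} is the law of $\nu$.
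\end{defn}

One may also record the chosen piece $A$ in the state. This does not affect ergodicity, since the next move depends on $(t,\nu)$ only.

\begin{defn}[Generation]
The \emph{$q$-sparse CP scenery distributions} of $\mu$ at $z$ are
\[
\frac1N\sum_{k<N}\delta_{(t(qk),\,\mu^{\Delta^{qk}(z)})},\qquad N\in\N.
\]
We say that $\mu$ \emph{generates} the CP-chain $Q$ \emph{at} $z$ if they converge weakly for every $q\in\N$, with limit $Q$ for $q=1$.
\end{defn}

\section{Encoding the torus and prediction measures}

\subsection{Shift spaces}
Let $\cA_i=\{0,\dots,m_i-1\}^{d_i}$, $\Sigma_i=\cA_i^\N$ and $\Sigma=\prod_i\Sigma_i$. Digit expansions define a continuous map $\xi:\Sigma\to[0,1]^d$. Let $\Sigma'=\prod_i\Sigma_i'$ be the set on which none of the $d$ digit sequences is eventually equal to its largest digit. Then $\xi:\Sigma'\to[0,1)^d$ is a Borel isomorphism that takes the shift to $T$ and cylinders to half-open boxes. In particular, mass on the boundaries of boxes needs no special treatment.

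A $T$ invariant measure $\mu$ thus determines a measure, again called $\mu$, on the two-sided space $\Omega=\prod_i\cA_i^\Z$, invariant under the left shift $\sigma$. We write $\omega=(\omega^i_s)_{i\le r,\,s\in\Z}$, and $z=z(\omega)$ for the point coded by the digits with $s\ge1$. Let $\cI$ be the $\sigma$-algebra of invariant sets. Since $\ell_i(k)\le k$, and $\ell_i$ takes each value at most $C=\lceil1/\alpha_r\rceil$ times, Birkhoff's theorem gives, for integrable $g\ge0$ and almost every $\omega$,
\begin{equation}\label{eq:birk}
\limsup_{N\to\infty}\frac1N\sum_{k<N}g(\sigma^{\ell_i(k)}\omega)\le C\,\E[g\mid\cI](\omega).
\end{equation}

\subsection{Prediction measures}
For $J\subset\Z$ let $\cF_i^J$ be the $\sigma$-algebra generated by $(\omega^i_s)_{s\in J}$, and put
\[
\cF^J=\bigvee_i\cF_i^J,\qquad\cG_i=\bigvee_{j<i}\cF_j^\Z,\qquad\cH_i=\cG_i\vee\cF_i^{\le0}.
\]
The prediction measure $\nu_i(\omega)\in\cP(\Sigma_i)$ is the conditional law of $(\omega^i_s)_{s\ge1}$ given $\cH_i$. Almost surely it is carried by $\Sigma_i'$.

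For a cylinder $A$, we write $\nu^A$ for the measure obtained by conditioning $\nu$ on $A$ and deleting the digits that $A$ prescribes. Since $\cG_i$ is shift invariant, almost surely
\begin{equation}\label{eq:cocycle}
\nu_i(\sigma\omega)=\nu_i(\omega)^{[\omega^i_1]}.
\end{equation}

\subsection{Symbolic magnification}
Let $\cC_k=\bigvee_i\cF_i^{[1,\ell_i(k)]}$, the $\sigma$-algebra of the approximate cubes of generation $k$. The \emph{minimeasure} $\mu_k(\omega)\in\cP(\Sigma)$ is the conditional law of $(\omega^i_{\ell_i(k)+s})_{i\le r,\,s\ge1}$ given $\cC_k$. In the compact metrisable space $\cS=\cE\times\cP(\Sigma)$ we shall compare the two sequences
\[
W_k(\omega)=(t(k),\mu_k(\omega)),\qquad V_k(\omega)=\big(t(k),\ \nu_1(\sigma^{\ell_1(k)}\omega)\times\dots\times\nu_r(\sigma^{\ell_r(k)}\omega)\big).
\]
The symbolic Furstenberg kernel is
\[
F\psi(t,\nu)=\sum_A\nu(A)\,\psi(\phi(t),\nu^A),
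\]
where $A$ runs over the cylinders that prescribe the first $\epsilon_i(t)$ digits in $\Sigma_i$ for each $i$. As $\ell_i(k+1)-\ell_i(k)=\epsilon_i(t(k))$, we have
\begin{equation}\label{eq:markov}
\E[\psi(W_{k+j})\mid\cC_k]=F^j\psi(W_k).
\end{equation}

Call a bounded Borel function on $\cS$ \emph{tame} if its discontinuities lie in finitely many sets $\{t_i=c\}$ with $\alpha_i$ irrational. The operator $F$ preserves tameness. Indeed, $\nu\mapsto\nu(A)$ is continuous, $\nu\mapsto\nu^A$ is continuous where $\nu(A)>0$, and the rational coordinates of $\cE$ are discrete.

\section{Proof of the main result}

In this section we prove Theorem \ref{thm:main} and Theorem \ref{thm:high}(1). The steps are as follows.
\begin{itemize}
\item[(1)] We show that $W_k$ and $V_k$ are almost surely close for most $k$, and that it suffices to work symbolically.
\item[(2)] Averages along $V_k$ are multiple ergodic averages. We show that they converge in $L^2$ uniformly over all long intervals of times, and pointwise when $r\le2$.
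\item[(3)] We deduce the ergodicity of the limit from this uniformity.
\item[(4)] For $r=2$ we compute the limit on the Kronecker factor.
\end{itemize}

\subsection{Product structure of the minimeasures}

\begin{lemma}\label{lem:lln}
Let $X_k$ be uniformly bounded random variables, $\cV_k$ increasing $\sigma$-algebras and $M\in\N$. Suppose that for all large $k$ the variable $X_k$ is $\cV_{k+M}$ measurable and $\E[X_k\mid\cV_k]=0$. Then $\frac1N\sum_{k<N}X_k\to0$ almost surely.
\end{lemma}

\begin{proof}
Along each residue class modulo $M$, the $X_k$ are eventually bounded martingale differences.
\end{proof}

The next lemma, a form of Pinsker's formula, says that the remote past of the other coordinates does not help in predicting the $i$th one. Put $\cU_i^R=\cH_i\vee\cF^{\le-R}$.

\begin{lemma}\label{lem:remote}
If $f$ is the indicator of a set in $\cF_i^{[1,L]}$, then $\E[f\mid\cU_i^R]\to\E[f\mid\cH_i]$ in $L^2$ as $R\to\infty$.
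\end{lemma}

\begin{proof}
Write $X_s=\omega^i_s$, $Y_s=(\omega^j_s)_{j>i}$ and $Z_s=(X_s,Y_s)$. In this proof all entropies $H$ and mutual informations $I$ are conditional on the shift invariant $\sigma$-algebra $\cG_i$. Let $h=H(Z_1\mid Z_{\le0})$. By the chain rule, $H(Z_{[1,N]}\mid Z_{\le0})=Nh$ and $H(Z_{[1,N]})=Nh+o(N)$.

The numbers $a_R=I(X_1;Y_{\le-R}\mid X_{\le0})$ are non-negative and non-increasing. By stationarity and the chain rule,
\[
\sum_{R=0}^{N-1}a_R=I(X_{[1,N]};Y_{\le0}\mid X_{\le0})\le I(Z_{[1,N]};Z_{\le0})=o(N).
\]
Hence $a_R\to0$. Finally, Pinsker's inequality gives
\[
2\,\big\|\E[f\mid\cU_i^R]-\E[f\mid\cH_i]\big\|_2^2\le I(X_{[1,L]};Y_{\le-R}\mid X_{\le0})=a_R+\dots+a_{R+L-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:prod}
For every invariant $\mu$, almost surely $\frac1N\sum_{k<N}\dist(W_k,V_k)\to0$.
\end{prop}

\begin{proof}
Fix cylinders $A_i\subset\Sigma_i$ of length $L$. Let $f_i$ be their indicators, viewed as functions on $\Omega$, and let $p_i=\E[f_i\mid\cH_i]=\nu_i(\cdot)(A_i)$. For a function with index $i$, a superscript $(k)$ will mean composition with $\sigma^{\ell_i(k)}$. Put $\Phi_k=\prod_if_i^{(k)}$, so that $\mu_k(A_1\times\dots\times A_r)=\E[\Phi_k\mid\cC_k]$. Since there are countably many cylinders, it suffices to prove that
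\[
\beta:=\limsup_{N\to\infty}\frac1N\sum_{k<N}\Big|\E[\Phi_k\mid\cC_k]-\prod_ip_i^{(k)}\Big|=0\quad\text{almost surely}.
\]

Fix $R$, and let
\[
\cL_i^R=\cF_i^{[-R,0]}\vee\bigvee_{j<i}\cF_j^{[-R,R]},\qquad g_i=\E[f_i\mid\cL_i^R],\qquad u_i=\E[f_i\mid\cU_i^R].
\]
Both $\ell_r(k)$ and the gaps $\ell_i(k)-\ell_{i+1}(k)$ tend to infinity. So for all large $k$ and all $i$,
\begin{equation}\label{eq:sandwich}
\sigma^{-\ell_i(k)}\cL_i^R\subset\cC_k\subset\cV_{i,k}:=\sigma^{-\ell_i(k)}\cU_i^R.
\end{equation}
In particular $D_k=\E[\Phi_k\mid\cC_k]-\prod_ig_i^{(k)}$ is $\cC_k$ measurable for large $k$. Put $\Pi_{i,k}=\prod_{j<i}f_j^{(k)}\prod_{j>i}g_j^{(k)}$. Telescoping $\Phi_k-\prod_ig_i^{(k)}$ gives
\begin{equation}\label{eq:square}
D_k^2=D_k\big(\E[\Phi_k\mid\cC_k]-\Phi_k\big)+\sum_iD_k\Pi_{i,k}\big(f_i^{(k)}-u_i^{(k)}\big)+\sum_iD_k\Pi_{i,k}\big(u_i^{(k)}-g_i^{(k)}\big).
\end{equation}

Take an integer $M\ge(L+1)/\alpha_r$. Lemma \ref{lem:lln} applies to the first term on the right, with the filtration $\cC_k$. It also applies to the $i$th term of the first sum, with the filtration $\cV_{i,k}$. Indeed, $D_k$ and the $g_j^{(k)}$ are $\cV_{i,k}$ measurable by \eqref{eq:sandwich}, the $f_j^{(k)}$ with $j<i$ are $\cG_i$ measurable, $u_i^{(k)}=\E[f_i^{(k)}\mid\cV_{i,k}]$, and $f_i^{(k)}$ is $\cV_{i,k+M}$ measurable. Only the last sum in \eqref{eq:square} remains, and \eqref{eq:birk} yields
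\[
\limsup_{N\to\infty}\frac1N\sum_{k<N}D_k^2\le C\sum_i\E\big[|u_i-g_i|\,\big|\,\cI\big].
\]
By the Cauchy--Schwarz inequality and \eqref{eq:birk} again,
\[
\E\beta\le\Big(C\sum_i\|u_i-g_i\|_1\Big)^{1/2}+C\sum_i\|g_i-p_i\|_1.
\]
As $R\to\infty$, we have $g_i\to p_i$ in $L^1$ by the martingale theorem, and $u_i\to p_i$ by Lemma \ref{lem:remote}. Hence $\E\beta=0$.
\end{proof}

\subsection{From the symbolic to the geometric model}\label{sec:geom}
Let $\cS'=\{(t,\nu)\in\cS:\nu(\Sigma')=1\}$, and write
\[
Q^N_{\omega,q}=\frac1N\sum_{k<N}\delta_{W_{qk}(\omega)}.
\]

\begin{lemma}\label{lem:acc}
For almost every $\omega$ the following holds. If $Q^N_{\omega,q}\to Q$ along a subsequence, then $Q$ is carried by the pairs $(t,\nu)\in\cS'$ in which $\nu$ is a product measure on $\prod_i\Sigma_i$. Moreover, the integrals of tame functions converge along the subsequence.
\end{lemma}

\begin{proof}
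By Proposition \ref{prop:prod} we may replace $W$ by $V$, so $Q$ is carried by product measures. Apply \eqref{eq:birk} to a countable dense set of non-negative continuous functions of $\nu_i$. This shows that the law under $Q$ of the $i$th factor is at most $Cq$ times the conditional law of $\nu_i$ given $\cI$. The latter is almost surely carried by measures that give full mass to $\Sigma_i'$. Finally, if $\alpha_i$ is irrational, then $t_i$ is uniformly distributed under $Q$, so tame functions are $Q$ almost everywhere continuous.
\end{proof}

The map $\Xi(t,\nu)=(t,S_t\xi\nu)$ is continuous on $\cS$ and sends $W_k(\omega)$ to $(t(k),\mu^{\Delta^k(z)})$. On $\cS'$ it is injective and takes $F$ to the Furstenberg kernel. By Lemma \ref{lem:acc} and compactness, at almost every point the $q$-sparse CP scenery distributions converge if and only if $Q^N_{\omega,q}$ does. Furthermore, $\Xi$ takes ergodic stationary distributions on $\cS'$ to ergodic CP-chains. We may therefore work in $\cS$, and we use the same notation for a limit and its image under $\Xi$.

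\subsection{Multiple ergodic averages}
We use two external results. The first is Austin's uniform version of a theorem of Tao \cite{Tao}. Below, $I$ denotes an interval of non-negative integers.

\begin{prop}[Theorem 1.1 of \cite{Au}]\label{prop:austin}
Let $\tau_1,\dots,\tau_r$ be commuting invertible probability preserving maps and $f_1,\dots,f_r$ bounded functions. Then $\frac1{|I|}\sum_{k\in I}\prod_if_i\circ\tau_i^k$ converges in $L^2$ as $|I|\to\infty$, uniformly in the position of $I$.
\end{prop}

\begin{prop}[Bourgain \cite{Bo} for rational $\alpha$; Krause {\cite[Theorem 1.1]{Kr}}]\label{prop:bk}
Let $\sigma$ be an invertible probability preserving map, $f_1,f_2$ bounded functions and $\alpha\in\R$. Then $\frac1N\sum_{k<N}(f_1\circ\sigma^k)(f_2\circ\sigma^{\lfloor\alpha k\rfloor})$ converges almost everywhere.
\end{prop}

A \emph{weight} is a sequence $w(k)=p(k)h(t(k))$, where $h\in C(\cE)$ and $p$ is a trigonometric polynomial, that is, a finite combination of sequences $e(\theta k)$. The indicator of $q\Z$ is such a polynomial. By equidistribution, for each small $\delta>0$ and all sufficiently long $I$,
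\begin{equation}\label{eq:edge}
\#\{k\in I:t_i(k)\ge1-\delta\text{ for some }i\}\le2r\delta|I|.
\end{equation}
On $\cE\cap[0,1-\delta]^r$ the function $h$ agrees with a continuous function on $\T^r$ with the same bound. So for each $\epsilon>0$ there is a trigonometric polynomial $p_\epsilon$, with frequencies in $\sum_i\Z\alpha_i$, such that
\begin{equation}\label{eq:trig}
\frac1{|I|}\sum_{k\in I}|h(t(k))-p_\epsilon(k)|<\epsilon\quad\text{for all sufficiently long }I.
\end{equation}
In particular every weight has a mean value.

For an invertible probability preserving system $(X,\mu,\sigma)$, bounded functions $f_i$ and a weight $w$, put
\[
A_I=\frac1{|I|}\sum_{k\in I}w(k)\prod_if_i\circ\sigma^{\ell_i(k)}.
\]
As is usual for integer parts, we use the suspension flow on $X\times[0,1)$, given by $\sigma_u(x,s)=(\sigma^{\lfloor s+u\rfloor}x,\{s+u\})$.

\begin{lemma}\label{lem:avg}
The averages $A_I$ converge in $L^2$ as $|I|\to\infty$, uniformly in the position of $I$. If the averages \eqref{eq:mult} converge almost everywhere in every system, then so do all the averages $A_{[0,N)}$.
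\end{lemma}

\begin{proof}
By \eqref{eq:trig} we may assume $w(k)=e(\theta k)$. Take the product of the system with the rotation by $\theta$, and multiply $f_1$ by the character $e(\cdot)$ of the circle. Since $\ell_1(k)=k$, this reduces both claims to the case $w=1$, which proves the second.

For the first, let $|f_i|\le1$. By Proposition \ref{prop:austin} for the maps $\sigma_{\alpha_i}$, the functions
\[
\tilde A_I(x,s)=\frac1{|I|}\sum_{k\in I}\prod_if_i(\sigma^{\lfloor s+\alpha_ik\rfloor}x)
\]
converge in $L^2(X\times[0,1))$. If $s<\delta$ and $I$ is long, then $|\tilde A_I(x,s)-A_I(x)|\le4r\delta$ by \eqref{eq:edge}. Hence for long $I$ and $I'$,
\[
\|A_I-A_{I'}\|_2\le8r\delta+\delta^{-1/2}\|\tilde A_I-\tilde A_{I'}\|_2.
\]
Let $|I|,|I'|\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Convergence, invariance and ergodicity}

\begin{prop}\label{prop:limit}
Let $\mu$ be invariant and $q\in\N$. Then $Q^N_{\omega,q}$ converges in measure to a distribution $Q_{z,q}$ which is almost surely stationary and ergodic for $F^q$. If all the averages $A_{[0,N)}$ converge almost everywhere on $(\Omega,\mu,\sigma)$, then so does $Q^N_{\omega,q}$.
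\end{prop}

\begin{proof}
\emph{Convergence.} Let $\psi\in C(\cS)$. By the Stone--Weierstrass theorem, $\psi(t,\nu^1\times\dots\times\nu^r)$ is a uniform limit of finite sums of continuous functions $h(t)\prod_i\psi_i(\nu^i)$. Apply Lemma \ref{lem:avg} with $f_i=\psi_i\circ\nu_i$ and $w(k)=\one_{q\Z}(k)h(t(k))$. We obtain a function $\psi^*$ on $\Omega$ such that
\begin{equation}\label{eq:unif}
\delta_H:=\sup_{k\ge0}\Big\|\frac1H\sum_{j<H}\psi(V_{q(k+j)})-\psi^*\Big\|_1\longrightarrow0\quad\text{as }H\to\infty.
\end{equation}
By Proposition \ref{prop:prod}, $\int\psi\,dQ^N_{\omega,q}\to\psi^*$ in $L^1$, and almost everywhere under the extra hypothesis.

Choose a sequence $N_l$ along which the convergence is almost sure for a countable dense set of $\psi$. Then $Q^{N_l}_{\omega,q}$ converges almost surely. Its limit $Q=Q_{z,q}$ is measurable with respect to $\bigvee_k\cC_k$, that is, it depends only on $z$, and $\int\psi\,dQ=\psi^*$. This proves both statements about convergence.

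\emph{Invariance.} By \eqref{eq:markov} and Lemma \ref{lem:lln}, the Ces\`aro averages of $\psi(W_{q(k+1)})-F^q\psi(W_{qk})$ tend to zero almost surely. Since $F^q\psi$ is tame, Lemma \ref{lem:acc} gives $\int F^q\psi\,dQ=\int\psi\,dQ$.

\emph{Ergodicity.} The function $M_H\psi=\frac1H\sum_{j<H}F^{qj}\psi$ is tame. So by Lemma \ref{lem:acc} and bounded convergence,
\begin{equation}\label{eq:erg}
\E\int\big|M_H\psi-\psi^*(\omega)\big|\,dQ=\lim_{l\to\infty}\frac1{N_l}\sum_{k<N_l}\|M_H\psi(W_{qk})-\psi^*\|_1.
\end{equation}
By \eqref{eq:markov}, $M_H\psi(W_{qk})$ is the conditional expectation of $\frac1H\sum_{j<H}\psi(W_{q(k+j)})$ given $\cC_{qk}$. Therefore
\[
\|M_H\psi(W_{qk})-\psi^*\|_1\le\delta_H+\frac1H\sum_{j<H}\|\psi(W_{q(k+j)})-\psi(V_{q(k+j)})\|_1+\big\|\E[\psi^*\mid\cC_{qk}]-\psi^*\big\|_1.
\]
As $k\to\infty$, the second term tends to zero in the Ces\`aro sense by Proposition \ref{prop:prod}, and the third tends to zero by the martingale theorem. So \eqref{eq:erg} is at most $\delta_H$.

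For stationary $Q$, the mean ergodic theorem says that $M_H\psi$ converges in $L^1(Q)$ to the projection of $\psi$ onto the functions fixed by $F^q$. Since $\delta_H\to0$, this projection is almost surely the constant $\psi^*(\omega)$. This holds simultaneously for a countable dense set of $\psi$, so $Q$ is almost surely ergodic.
\end{proof}

With Section \ref{sec:geom}, this proves Theorem \ref{thm:high}(1). If $r\le2$, the averages \eqref{eq:mult} converge almost everywhere by Birkhoff's theorem or Proposition \ref{prop:bk}. By Lemma \ref{lem:avg} we obtain the case $r\le2$ of Theorem \ref{thm:high}(2), and with it the first assertion of Theorem \ref{thm:main}.

\subsection{Identification of the chain}\label{sec:ident}
From here to the end of Section \ref{sec:flow}, $T=T_{m,n}$ and $\mu$ is ergodic. Let $\Lambda$ be the group of $a\in\R$ for which $e(a)$ is an eigenvalue of $\mu$. The characters of $K$ are $\chi_a$, $a\in\Lambda$, where $\chi_a(\rho)=e(a)$; they depend only on $a$ modulo $1$. The suspension flow on $\tilde\Omega=\Omega\times[0,1)$ is ergodic, and its eigenfunctions are the multiples of
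\[
\tilde\chi_a(\omega,s)=\chi_a(\kappa(\omega))\,e(as),\qquad a\in\Lambda.
\]
The following lemma adapts Furstenberg's observation \cite{F77} that double averages are controlled by the Kronecker factor.

\begin{lemma}\label{lem:kron}
If $f_1$ or $f_2$ is orthogonal to all eigenfunctions of $\sigma$, then $A_{[0,N)}\to0$ in $L^2$ for every weight.
\end{lemma}

\begin{proof}
We may assume $w(k)=e(\theta k)$ and $|f_i|\le1$. On $\tilde\Omega$ define
\[
G_1(\omega,s)=\delta^{-1}\one_{[0,\delta)}(s)f_1(\omega),\qquad G_2(\omega,s)=f_2(\omega),\qquad v_u=e(\theta u)(G_1\circ\sigma_u)(G_2\circ\sigma_{\alpha u}).
\]
As $\alpha\ne1$, the mean ergodic theorem for the flow gives, for each $h\in\R$,
\[
\lim_{N\to\infty}\frac1N\int_0^N\langle v_{u+h},v_u\rangle\,du=e(\theta h)\,\langle G_1\circ\sigma_h,G_1\rangle\,\langle G_2\circ\sigma_{\alpha h},G_2\rangle.
\]
One of $G_1,G_2$ is orthogonal to every $\tilde\chi_a$. By Wiener's lemma, the modulus of the right side tends to zero in the Ces\`aro sense in $h$. By van der Corput's lemma, $\frac1N\int_0^Nv_u\,du\to0$ in $L^2(\tilde\Omega)$.

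Now let $s<\delta$. Then $v_u(\omega,s)$ vanishes unless $u\in[k-s,k-s+\delta)$ for an integer $k$, and for such $u$ we have $s+\alpha u\in[\alpha k,\alpha k+\delta)$. By \eqref{eq:edge}, for large $N$,
\[
\frac1N\int_0^Nv_u(\omega,s)\,du=A_{[0,N)}(\omega)+O_\theta(\delta).
\]
Thus $\limsup_N\|A_{[0,N)}\|_2=O_\theta(\delta)$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove the formula. We treat all $q$ at once. For $h\in C(\cE)$ and $a,b\in\Lambda$, the sequence
\begin{equation}\label{eq:weyl}
h(t(k))\,\chi_a(k\rho)\,\overline{\chi_b(\ell(k)\rho)}=h(t(k))\,e(b\,t(k))\,e((a-\alpha b)k)
\end{equation}
is a weight, so it has a mean along $q\N$. Hence $(t(qk),qk\rho,\ell(qk)\rho)$ has a limiting distribution $\eta_q$, and $\eta=\eta_1$.

Let $\psi_i\in C(\cP(\Sigma_i))$ and write $\E[\psi_i\circ\nu_i\mid\kappa]=g_i\circ\kappa$. By Lemma \ref{lem:kron}, with the limit taken in $L^1(\mu)$,
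\begin{equation}\label{eq:formula}
\begin{split}
\int h(t)\psi_1(\nu^1)\psi_2(\nu^2)\,dQ_{z,q}(t,\nu^1\times\nu^2)
&=\lim_{N\to\infty}\frac1N\sum_{k<N}h(t(qk))\,g_1(\kappa+qk\rho)\,g_2(\kappa+\ell(qk)\rho)\\
&=\int h(t)\,g_1(\kappa+u)\,g_2(\kappa+v)\,d\eta_q(t,u,v),
\end{split}
\end{equation}
where $\kappa=\kappa(z)$. The last equality is clear for continuous $g_i$. It extends to general $g_i$ because the averages and the integral all have $L^1$ norm at most $\|h\|_\infty\|g_1\|_2\|g_2\|_2$. Taking countable dense sets of $h,\psi_1,\psi_2$, we see that $Q_{z,q}$ has the form stated in the theorem, with $\eta_q$ in place of $\eta$. By Fubini's theorem, for almost every $z$ that description does not depend on the version of the conditional measures.
\end{proof}

\section{Proofs of the results on dependence on the point}

Let $\cB_i$ be the $\sigma$-algebra generated by the process $(\nu_i\circ\sigma^k,\omega^i_k)_{k\in\Z}$. Thus $a\in\Lambda_i$ exactly when $a\in\Lambda$ and $\chi_a\circ\kappa$ is $\cB_i$ measurable. The key point is that such an eigenfunction can be read from a single prediction measure.

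\begin{lemma}\label{lem:eig}
If $a\in\Lambda_i$, then $\chi_a\circ\kappa=\psi_{i,a}\circ\nu_i$ almost surely for some Borel function $\psi_{i,a}$.
\end{lemma}

\begin{proof}
Let $f=\chi_a\circ\kappa$. Since $f$ is an eigenfunction, for any $\sigma$-algebra $\cV$ the distance from $f$ to $L^2(\sigma^k\cV)$ does not depend on $k\in\Z$.

Let $\cB_i^+$ be generated by $\nu_i$ and $(\omega^i_s)_{s\ge1}$. By \eqref{eq:cocycle}, the $\sigma$-algebras $\sigma^k\cB_i^+$ increase to $\cB_i$ as $k\to\infty$, so $f$ is $\cB_i^+$ measurable. The $\sigma$-algebras $\sigma^{-k}\cH_i$ increase to one that contains $\cB_i$, so $f$ is also $\cH_i$ measurable. Writing $f=G(\nu_i,(\omega^i_s)_{s\ge1})$, we conclude that
\[
f=\E[f\mid\cH_i]=\int G(\nu_i,\cdot)\,d\nu_i.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:spec} and Corollary \ref{cor:wm}}
If a $\cB_i$ measurable function is not orthogonal to $\chi_a\circ\kappa$, then $\E[\chi_a\circ\kappa\mid\cB_i]$ is a non-zero eigenfunction, and so $a\in\Lambda_i$. Hence the function $g_i$ in \eqref{eq:formula} lies in the closed span of $\{\chi_a:a\in\Lambda_i\}$. It follows that \eqref{eq:formula} is an $L^1$ limit of linear combinations of the functions
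\begin{equation}\label{eq:term}
\chi_{a-b}(\kappa(z))\int h(t)\chi_a(u)\overline{\chi_b(v)}\,d\eta_q,\qquad a\in\Lambda_1,\ b\in\Lambda_2.
\end{equation}
By \eqref{eq:weyl} and \eqref{eq:trig}, the integral vanishes unless $q(a-\alpha(b+j))\in\Z$ for some $j\in\Z$. In that case $a-b-j\in C_q$, since $\Z\subset\Lambda_2$. So $Q_{z,q}$ is measurable with respect to the functions $\chi_c\circ\kappa$, $c\in C_q$.

Conversely, let $a\in\Lambda_1$ and $b\in\Lambda_2$ satisfy $q(a-\alpha b)\in\Z$. For $h(t)=e(-bt)$, the sequence \eqref{eq:weyl} equals $1$ on $q\N$. Lemma \ref{lem:eig} and the description of $Q_{z,q}$ therefore give, for almost every $z$,
\[
\int e(-bt)\,\psi_{1,a}(\nu^1)\,\overline{\psi_{2,b}(\nu^2)}\,dQ_{z,q}=\chi_{a-b}(\kappa(z)).
\]
So each $\chi_c\circ\kappa$ with $c\in C_q$ is a function of $Q_{z,q}$, and the two $\sigma$-algebras agree.

In particular, $Q_z$ is constant exactly when $C_1=\Z$. Since $\Z\subset\Lambda_1$, this says that $b-a\in\Z$ whenever $a\in\Lambda_1$, $b\in\Lambda_2$ and $a=\alpha b$. Writing $a=\lambda\log m$ and $b=\lambda\log n$, we get \eqref{eq:crit}. This proves Theorem \ref{thm:spec}.

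Under either hypothesis of Corollary \ref{cor:wm}, the relation $a=\alpha b$ with $a,b\in\Lambda$ forces $a,b\in\Z$. So for $q=1$ only the trivial characters contribute in \eqref{eq:term}, and \eqref{eq:formula} equals $\int h\,d\eta\int g_1\int g_2$. This is the claimed independence. If $\mu$ is weakly mixing, then $\Lambda=\Z$, and so $C_q=\Z$ for all $q$. \qed

\subsection{Proof of Theorem \ref{thm:ex}}\label{sec:ex}
Choose a small $b>0$ such that $b$, $a=\alpha b$ and $a-b$ are irrational. Let $(\theta_1,\theta_2)$ be a Haar random point of the closure of $\Z(a,b)$ in $\T^2$, and let $J=[0,1/2)\subset\T$. Given $(\theta_1,\theta_2)$, choose all digits independently as follows. The digit $x_k$ is uniform if $\theta_1+ka\in J$ and is $0$ otherwise. The digit $y_k$ is uniform if $\theta_2+kb\in J$ and is $0$ otherwise. The resulting measure $\mu$ is ergodic, being a factor of the product of an ergodic rotation and a Bernoulli shift.

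By the law of large numbers, $\frac1N\sum_{k<N}e(ka)\one_{\{x_{-k}\ne0\}}$ converges almost surely to a fixed non-zero multiple of $e(\theta_1)$. So the past of $x$ determines $\theta_1$, and in the same way the past of $y$ determines $\theta_2$. Hence $a\in\Lambda_1$ and $b\in\Lambda_2$, and $C_1$ contains the irrational number $a-b$. By Theorem \ref{thm:spec}, the law of $Q_z$ has no atoms.

It also follows that $\nu_i(\omega)$ is the law of the $i$th coordinate given $\theta_i$. Below, $o(1)$ denotes a function whose $L^1$ norm tends to zero with $b$. We have
\[
\Var\nu_1=\frac{m^2-1}{12}\sum_{j\ge1}m^{-2j}\one_J(\theta_1+ja)=\frac{\one_J(\theta_1)}{12}+o(1),
\]
and similarly for $\nu_2$. The continuous function $\psi(\nu)=\Var(\pi_1\nu)\Var(\pi_2\nu)$ is unchanged by $S_t$. Since $|\ell(k)b-ka|\le b$ and $ka$ equidistributes,
\[
\int\psi\,dQ_z=\frac1{144}\lim_{N\to\infty}\frac1N\sum_{k<N}\one_J(\theta_1+ka)\one_J(\theta_2+ka)+o(1)=\frac{\frac12-\|\theta_1-\theta_2\|}{144}+o(1),
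\]
where $\|\cdot\|$ is the distance to $0$ in $\T$. As $\theta_1-\theta_2$ is uniformly distributed, this is not constant when $b$ is small. \qed

\medskip

Informally, near a point with $\theta_1\approx\theta_2$ this measure looks planar at half of the scales and like an atom at the others. Near a point with $\theta_1-\theta_2\approx1/2$ it looks in turn like a horizontal and a vertical segment.

\section{Proof of the scenery flow theorem}\label{sec:flow}

We define $\nu_{w,s}$ on the line as in the plane, with the window $[-1,1]$. The scenery flow is $Z_s\nu=\nu_{0,s}$, $s\ge0$. The boundaries of the windows around a point are disjoint, so
\begin{equation}\label{eq:cont}
\begin{gathered}
\text{if }(\nu^j,w^j)\to(\nu,w)\text{ and }w\in\spt\nu,\\
\text{then }(\nu^j)_{w^j,s}\to\nu_{w,s}\text{ for all but countably many }s.
\end{gathered}
\end{equation}

\subsection{The scenery flows of the prediction measures}
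The following construction is modelled on that of Hochman \cite{H12}. Regard $\nu_i(\omega)$ as a measure on $[0,1)$ and write $z=(z_1,z_2)$. Almost surely $z_i\in\spt\nu_i$. By ergodicity, either $z_i>0$ almost surely or $z_i=0$ almost surely. In the second case every measure under discussion has $i$th marginal $\delta_0$; we then put $\Theta_i=\delta_0$ and omit all conditions on $z_i$ below.

Define $\Theta_i:\tilde\Omega\to\cP([-1,1])$ by requiring that
\[
\Theta_i(\sigma_u(\omega,0))=\nu_i(\omega)_{z_i(\omega),\,u\log m_i}\quad\text{whenever }m_i^{-u}<\min\{z_i(\omega),1-z_i(\omega)\}.
\]
This is consistent by \eqref{eq:cocycle}. It defines $\Theta_i(\omega,s)$ for almost every $\omega$ and all $s$: indeed $(\omega,s)=\sigma_{R+s}(\sigma^{-R}\omega,0)$, and $\min\{z_i,1-z_i\}>m_i^{-R}$ with probability tending to one as $R\to\infty$.

We have $\Theta_i\circ\sigma_u=Z_{u\log m_i}\circ\Theta_i$ for $u\ge0$. So the law $P_i$ of $\Theta_i$ is invariant and ergodic under $Z$, and we call $(Z,P_i)$ the \emph{scenery flow of $\nu_i$}. Its eigenfrequencies are the numbers $a/\log m_i$ with $a$ in
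\[
\Lambda_i'=\{a\in\Lambda:\tilde\chi_a\text{ is a function of }\Theta_i\}\subset\Lambda_i.
\]
If a function $G$ of $\Theta_i$ is not orthogonal to $\tilde\chi_a$, then $a\in\Lambda_i'$, since $\frac1N\int_0^Ne(-au)\,G\circ\sigma_u\,du$ converges to $\langle G,\tilde\chi_a\rangle\tilde\chi_a$. Put
\[
Y_s(\omega)=\Theta_1(\sigma_{s/\log m}(\omega,0))\times\Theta_2(\sigma_{s/\log n}(\omega,0)).
\]

\begin{lemma}\label{lem:flow}
Almost surely $\frac1N\int_0^N\dist(\mu_{z,s},Y_s)\,ds\to0$.
\end{lemma}

\begin{proof}
Fix $R\in\N$ and let $D_t=\operatorname{diag}(1,n^t)$. For $(t,\nu)\in\cS$ and $w\in[0,1]^2$, let $\gamma(t,\nu,w)$ be the path
\[
v\mapsto(D_t\xi\nu)_{D_tw,\,(R+v)\log m},\qquad0\le v\le1.
\]
Give paths the metric $\int_0^1\dist(\cdot,\cdot)\,dv$. By \eqref{eq:cont}, $\gamma$ is defined near, and continuous at, every triple with $w\in\spt\xi\nu$.

Let $w_k=(z_1(\sigma^k\omega),z_2(\sigma^{\ell(k)}\omega))$. If $w_k$ is further than $m^{-R}$ from the boundary of the unit square, then $\gamma(W_k,w_k)$ and $\gamma(V_k,w_k)$ are the paths $\mu_{z,s}$ and $Y_s$, where $s=(k+R+v)\log m$. By \eqref{eq:birk}, the upper density of the remaining $k$ tends to zero as $R\to\infty$.

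By \eqref{eq:birk} and the inner regularity of the laws of $(\nu_i,z_i)$, there is a compact set of continuity points of $\gamma$ that contains $(V_k,w_k)$ for all $k$ outside a set of arbitrarily small upper density. Continuity at the points of a compact set is uniform, so the claim follows from Proposition \ref{prop:prod}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}
For bounded Borel functions $G_1,G_2$ on $\tilde\Omega$ and a real interval $I\subset[0,\infty)$, consider
\begin{equation}\label{eq:contavg}
\frac1{|I|}\int_IG_1(\sigma_u(\omega,0))\,G_2(\sigma_{\alpha u}(\omega,0))\,du.
\end{equation}
If $G_i(\omega,s)=f_i(\omega)h_i(s)$, then the integral over $[k,k+1]$ equals
\[
\sum_{j=0}^1H_j(t(k))\,f_1(\sigma^k\omega)\,f_2(\sigma^{\ell(k)+j}\omega),\qquad H_j(t)=\int_0^1h_1(v)\,(h_2\one_{[0,1)})(t+\alpha v-j)\,dv,
\]
and the $H_j$ are continuous. By Proposition \ref{prop:bk} and Lemma \ref{lem:avg}, the averages \eqref{eq:contavg} converge almost everywhere for $I=[0,N]$, and in $L^1$ uniformly in the position of $I$. Both conclusions extend to general $G_i$ by $L^1$ approximation and Birkhoff's theorem.

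The functions $\tilde\chi_a$ form an orthonormal basis for the square integrable functions of $(\kappa(\omega),s)$, and $\tilde\chi_a(\sigma_u(\omega,0))=\chi_a(\kappa(\omega))e(au)$. So by Lemma \ref{lem:kron} the limit of \eqref{eq:contavg} is
\begin{equation}\label{eq:contlim}
\sum_{a,b\in\Lambda,\ a=\alpha b}\langle G_1,\tilde\chi_a\rangle\,\langle G_2,\tilde\chi_{-b}\rangle\,\chi_{a-b}(\kappa(z)).
\end{equation}
Take $G_i=\psi_i\circ\Theta_i$ with $\psi_i$ continuous. By the Stone--Weierstrass theorem and Lemma \ref{lem:flow}, the limit $P_z$ exists almost surely. It is carried by product measures whose factors have laws $P_1$ and $P_2$.

By \cite[Theorem 1.7]{H10}, for any Radon measure and at almost every point, all accumulation points of the scenery distributions are invariant under $Z$. So $P_z$ is invariant. For continuous $\psi$, the function $M_H\psi=\frac1H\int_0^H\psi\circ Z_s\,ds$ is $P_z$ almost everywhere continuous by \eqref{eq:cont}. Since $Z_{s'}Y_s=Y_{s+s'}$, we get
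\[
\E\int\Big|M_H\psi-\int\psi\,dP_z\Big|\,dP_z\le\sup_{s\ge0}\Big\|\frac1H\int_s^{s+H}\psi(Y_{s'})\,ds'-\int\psi\,dP_z\Big\|_1,
\]
and the right side tends to zero as $H\to\infty$. As in Proposition \ref{prop:limit}, $P_z$ is almost surely ergodic.

For $G_i=\psi_i\circ\Theta_i$, only pairs with $a\in\Lambda_1'$, $b\in\Lambda_2'$ and $a=\alpha b$ contribute to \eqref{eq:contlim}. If $a-b\in\Z$ for all such pairs, then $P_z$ is constant. If $a-b\notin\Z$ for one of them, choose continuous $\psi_i$ such that $G_1$ and $G_2$ are close in $L^2$ to $\tilde\chi_a$ and $\tilde\chi_{-b}$. Then \eqref{eq:contlim} is close to $\chi_{a-b}\circ\kappa$, so $P_z$ is not constant. This is the stated criterion. It is implied by \eqref{eq:crit}, because $\Lambda_i'\subset\Lambda_i$.

Finally, consider the measure of Section \ref{sec:ex}, and fix a large $R$. If the digits $x_k$ with $|k|\le R$ are all uniform, then $\Var\Theta_1=\frac13+O(m^{-R})$ outside an event of conditional probability $O(m^{-R})$. If they are all forced to be $0$, then $\Theta_1$ is carried by $[-m^{1-R},m^{1-R}]$. One of these cases occurs with probability $1-O(Rb)$, so $\Var\Theta_1=\frac13\one_J(\theta_1)+o(1)$ as $b\to0$. For small $b$ this function is not orthogonal to the eigenfunction $e(\theta_1+as)$. Thus $a\in\Lambda_1'$, and in the same way $b\in\Lambda_2'$. Since $a-b\notin\Z$, the measure is not uniformly scaling. \qed

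\section{Proof of the higher dimensional theorem}

We return to a general diagonal $T$ and complete the proof of Theorem \ref{thm:high}. For an invariant measure on any two-sided shift with finite alphabet, let $\cT=\bigcap_R\cF^{\le-R}$ be the tail $\sigma$-algebra, which is the Pinsker factor. The next lemma follows an idea of Derrien and Lesigne \cite{DL}.

\begin{lemma}\label{lem:pinsker}
For bounded functions $f_i$ and a weight $w$, replacing each $f_i$ by $\E[f_i\mid\cT]$ changes $A_{[0,N)}$ by a quantity that tends to zero almost surely.
\end{lemma}

\begin{proof}
Let $|f_i|\le1$ and $|w|\le1$. By \eqref{eq:birk} and $L^1$ approximation, we may assume that the $f_i$ are $\cF^{[-L,L]}$ measurable. Let $p_i=\E[f_i\mid\cT]$ and $u_i=\E[f_i\mid\cF^{\le-R}]$. With the superscript notation of Proposition \ref{prop:prod}, the change is the Ces\`aro average of
\[
\sum_iw(k)\prod_{j<i}p_j^{(k)}\prod_{j>i}f_j^{(k)}\,\Big[\big(f_i^{(k)}-u_i^{(k)}\big)+\big(u_i^{(k)}-p_i^{(k)}\big)\Big].
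\]
For large $k$ both products are measurable with respect to $\cF^{\le\ell_i(k)-R}$. Lemma \ref{lem:lln}, with this filtration, disposes of the first difference. By \eqref{eq:birk}, the second contributes at most $C\sum_i\E[|u_i-p_i|\mid\cI]$ in the limit. This tends to zero in $L^1$ as $R\to\infty$, by the reverse martingale theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(2)]
The case $r\le2$ has been treated. Suppose that $\mu$ is ergodic and $\cT$ has discrete spectrum. By Proposition \ref{prop:limit} and Lemma \ref{lem:pinsker}, we need the almost everywhere convergence of $A_{[0,N)}$ when the $f_i$ are functions on the Kronecker factor. Such functions can be approximated in $L^1$ by combinations of characters with the same bound. So by \eqref{eq:birk} it suffices to consider eigenfunctions, with eigenvalues $e(a_i)$ say. Then $w(k)\,e(\sum_ia_i\ell_i(k))$ is a weight, and so it has a mean. If $\cT$ is trivial, the limit of $A_{[0,N)}$ is the mean of $w$ times $\prod_i\int f_i\,d\mu$, which is constant.
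\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(3)]
If the averages \eqref{eq:mult} always converge, we apply Lemma \ref{lem:avg} and Proposition \ref{prop:limit}.

Conversely, suppose that the CP scenery distributions of every $T$ invariant measure converge almost everywhere. By uniform approximation and linearity, it is enough to prove the convergence of \eqref{eq:mult} for indicator functions. Passing to the factor they generate and to its ergodic components, we may assume that the system $(X,\sigma)$ is an ergodic shift with finite alphabet. By Lemma \ref{lem:pinsker} and another uniform approximation, we may then assume that $f_i=\one_{E_i}$, where $E_i\in\cT$ has positive measure.

For $x\in X$ define digits by $\omega^i_s=0$ if $\sigma^{s-1}x\in E_i$, and $\omega^i_s=(1,0,\dots,0)$ otherwise. Almost surely each $\omega^i$ contains infinitely many zeros at positive times, so this process codes a $T$ invariant measure $\mu$. Each process $\omega^i$ has zero entropy and is therefore determined by its past. Thus $\nu_i(\omega)$ is the Dirac mass at $(\omega^i_s)_{s\ge1}$.

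Let $\psi(t,\nu)$ be the $\nu$ measure of the cylinder on which all first digits vanish. Then $\psi$ is continuous on $\cS$, and
\[
\psi(V_k)=\prod_i\one_{E_i}(\sigma^{\ell_i(k)}x).
\]
By our assumption and Section \ref{sec:geom}, the Ces\`aro averages of $\psi(W_k)$ converge almost surely. By Proposition \ref{prop:prod} so do those of $\psi(V_k)$, and these are the averages \eqref{eq:mult}.
\end{proof}

\section{Prospects}\label{sec:pros}

\subsection{Three or more expansion rates}
For $r\ge3$ we have not shown that every invariant measure generates a CP-chain at almost every point. By Theorem \ref{thm:high}(3), what is missing is exactly a pointwise ergodic theorem. For $T=\operatorname{diag}(4,8,64)$ it includes, by Lemma \ref{lem:avg}, the almost everywhere convergence of the averages of $(f_1\circ\sigma^{3k})(f_2\circ\sigma^{2k})(f_3\circ\sigma^k)$ in all systems, of which we know no published proof. The recent preprint \cite{OAI} states the pointwise convergence of such averages, of any length, for mixing systems. This is the input needed when $\mu$ is mixing and all the $m_i$ are powers of one integer.

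\subsection{Other carpets}
On Lalley--Gatzouras and Bara\'nski carpets the times $\ell_i(k)$ become stopping times that depend on the point. It would be interesting to know whether the scenery of every ergodic measure converges there, since Proposition \ref{prop:bk} no longer applies.

\end{document}
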